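\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\title[Ultrasphericals by Deformation to the Semicircle]{Free Infinite Divisibility for Ultrasphericals by Deformation to the Semicircle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arizmendi and Belinschi showed that the Cauchy transform of an ultraspherical law of positive integer index continues to a conformal map onto the lower half-plane, so that the law is freely infinitely divisible. We give a short proof, valid for every real index $n\ge1$. The number of preimages of a point does not change as the index is lowered to that of the semicircle law, where this number is one.
\end{abstract}

\maketitle

\section{Introduction}

The semicircle law $\gamma_1$, the limit in the free central limit theorem, is the basic example of a freely infinitely divisible (f.i.d.) distribution. Powers of its density give the ultraspherical laws
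\[
d\gamma_n(t)=c_n(4-t^2)^{n-1/2}\,{\bf 1}_{[-2,2]}(t)\,dt,
\]
where $c_n$ makes the total mass one. For integer $n$, this is the law of a coordinate of a uniform point on the sphere of radius $2$ in $\mathbb R^{2n+2}$. As $n\to\infty$ the rescaled laws approach the Gaussian, so the family joins the free central limit to the classical one.

Arizmendi and P\'erez-Abreu \cite{APA} showed that $\gamma_n$ is not f.i.d.\ for $n<1$ and conjectured that it is for $n\ge1$. Arizmendi and Belinschi \cite{AB} settled the integer case. Following the strategy used for the Gaussian in \cite{BBLS}, they inverted the Cauchy transform on the whole lower half-plane. Hasebe \cite{H14} then proved the full conjecture as part of a theorem on beta laws. Both proofs use differential identities to exclude critical points of the continued Cauchy transform, and then construct its inverse by lifting a family of curves and checking that no lift escapes.

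In this paper we prove the theorem of \cite{AB}, conformal map included, for all real $n\ge1$ by letting the index vary. Fix $u$ in the lower half-plane and count the solutions of $G_{\gamma_s}(z)=u$ in an explicit open set $\Omega_s$. The residue theorem and the sign of the Poisson kernel keep the solutions away from the boundary. Their number is therefore independent of $s$, and for the semicircle law it is one. The argument needs no differential equation, no study of critical points, no lifting of curves, and no formula for $G_{\gamma_s}$ when $s>1$.

Two ingredients come from Hasebe's work \cite{H14,H16}: the continuation formula \eqref{jump}, and the idea that a curve on which the continued density has nonpositive real part acts as a barrier. Preimages have also been counted before, for other families, by Bo\.zejko and Hasebe \cite{BH}, Hasebe \cite{H16}, and Morishita and Ueda \cite{MU}. These authors find a winding number by following the image of a contour piece by piece, which requires boundary values and asymptotics of the transform. Our contribution is to get the count from the semicircle law by continuity, which makes that analysis unnecessary.

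Write $\mathbb C^\pm$ for the upper and lower half-planes. For a compactly supported probability measure $\mu$ on $\mathbb R$, the Cauchy and Voiculescu transforms are
\[
G_\mu(z)=\int\frac{d\mu(t)}{z-t}\quad(z\in\mathbb C^+),
\qquad
\phi_\mu(\zeta)=G_\mu^{-1}(1/\zeta)-\zeta\quad(\zeta\in\mathbb C^+,\ |\zeta|\text{ large}).
\]
Here $G_\mu^{-1}(1/\zeta)\in\mathbb C^+$ is given by the local inverse of $G_\mu$ at infinity. The only result from free probability needed for the main theorem is the criterion of Bercovici and Voiculescu \cite[Theorem 5.10]{BV}.

\begin{theorem}\label{bv}
The measure $\mu$ is f.i.d.\ if and only if $\phi_\mu$ has an analytic extension $\mathbb C^+\to\mathbb C^-\cup\mathbb R$.
\end{theorem}

The Gaussian case \cite{BBLS} follows by a limit, as in \cite{AB}. Since our proof uses so little about the density, it also covers the beta laws with both parameters at least $3/2$ \cite{H14} and the $q$-Gaussians with $0\le q<1$ \cite{ABBL}. We explain this at the end.

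\section{Properties of $\gamma_n$}

Let $S=\mathbb C\setminus\big((-\infty,-2]\cup[2,\infty)\big)$, the set on which $4-z^2\notin(-\infty,0]$. For real $s\ge1$ write $G_s=G_{\gamma_s}$. Using principal branches, extend the density of $\gamma_s$ and its argument to $S$ by
\[
\rho_s(z)=c_s(4-z^2)^{s-1/2},\qquad \theta_s(z)=(s-\tfrac12)\arg(4-z^2).
\]
The constant $c_s$ is positive and continuous in $s$.

\begin{lemma}\label{cont}
The function $G_s$ continues analytically from $\mathbb C^+$ to $S$. The continuation is jointly continuous in $(s,z)$ and satisfies
\begin{equation}\label{jump}
G_s(z)=\overline{G_s(\bar z)}-2\pi i\rho_s(z),\qquad z\in S.
\end{equation}
\end{lemma}

\begin{proof}
By Cauchy's theorem, for $z\in\mathbb C^+$ we may write $G_s(z)=\int_\Gamma\frac{\rho_s(t)}{z-t}\,dt$, where $\Gamma$ is any circular arc from $-2$ to $2$ through $\mathbb C^-$. This integral is analytic in $z$ and continuous in $(s,z)$ off $\Gamma$. The regions between $\Gamma$ and $[-2,2]$ exhaust $\mathbb C^-$, so we obtain the continuation. For $z$ in such a region, moving $\Gamma$ back to $[-2,2]$ picks up the residue at $t=z$ and gives \eqref{jump}. Both sides of \eqref{jump} are analytic, so it holds throughout $S$.
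\end{proof}

In particular $\Im G_s=-\pi\rho_s$ on $(-2,2)$, and hence $\Im G_s<0$ on $\mathbb C^+\cup(-2,2)$.

For the semicircle law we have the classical identity $G_1(w+1/w)=w$. Thus $G_1\colon S\to\mathbb C^-$ is a conformal bijection, the inverse of the Joukowski map. It takes $\mathbb C^+\cup(-2,2)$ onto $\{w\in\mathbb C^-:|w|\le1\}$.

\section{Main Results}

Fix a real number $n\ge1$ and put
\[
\Omega_s=\mathbb C^+\cup\{z\in S:|\theta_s(z)|<\pi/2\},
\qquad
\Omega=\{(s,z):1\le s\le n,\ z\in\Omega_s\}.
\]
Note that $\Omega$ is open in $[1,n]\times S$, that every $\Omega_s$ contains $\mathbb C^+\cup(-2,2)$, and that $\Omega_1=S$.

\begin{lemma}\label{compact}
For each $u\in\mathbb C^-$, the set $Z=\{(s,z)\in\Omega:G_s(z)=u\}$ is compact.
\end{lemma}

\begin{proof}
As $Z$ is closed in $\Omega$, it suffices to place it inside a compact subset of $\Omega$. Let $\delta=-\Im u>0$ and $(s,z)\in Z$. The constants below depend only on $n$ and $u$.

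Suppose $\Im z\ge0$. On $(-2,2)$ we have $\rho_s\le M\rho_1$ for some constant $M$. Since $-\Im G_s/\pi$ is the Poisson integral of the density of $\gamma_s$, it follows that $\delta\le-M\,\Im G_1(z)$. So $G_1(z)$ lies in the compact set $\{w:|w|\le1,\ \Im w\le-\delta/M\}$, and $z$ lies in a fixed compact subset of $\mathbb C^+\cup(-2,2)$.

Suppose $\Im z<0$, so that $|\theta_s(z)|<\pi/2$. By \eqref{jump},
\[
2\pi i\rho_s(z)=\overline{G_s(\bar z)}-u .
\]
For $|z|\ge3$ the right side has modulus at most $1+|u|$, whereas $\rho_s$ tends to infinity at infinity, uniformly in $s$. Hence $z$ is bounded, and so is $\rho_s(z)$. Taking imaginary parts and using $\Im G_s(\bar z)<0$, we get
\[
2\pi|\rho_s(z)|\cos\theta_s(z)>\delta .
\]
Both $|\rho_s(z)|$ and $\cos\theta_s(z)$ are therefore bounded away from zero. Thus, for some constant $\varepsilon>0$,
\begin{equation}\label{box}
\varepsilon\le|4-z^2|\le1/\varepsilon,\qquad|\theta_s(z)|\le\pi/2-\varepsilon .
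\end{equation}
Because $s\ge1$, the last inequality gives $|\arg(4-z^2)|\le\pi-2\varepsilon$, which keeps $z$ away from the slits. So \eqref{box} defines a compact subset of $\Omega$.
\end{proof}

\begin{theorem}\label{main}
For every real $n\ge1$, the set $D_n=\{z\in\Omega_n:\Im G_n(z)<0\}$ is a simply connected domain with $\mathbb C^+\cup(-2,2)\subset D_n\subseteq S$, and $G_n$ maps $D_n$ conformally onto $\mathbb C^-$. Consequently $\gamma_n$ is freely infinitely divisible.
\end{theorem}

\begin{proof}
Fix $u\in\mathbb C^-$, and let $N(s)$ be the number of zeros of $G_s-u$ in $\Omega_s$, counted with multiplicity. It is finite by Lemma \ref{compact}. Given $s_0\in[1,n]$, surround the zeros of $G_{s_0}-u$ in $\Omega_{s_0}$ by small disjoint closed discs. For $s$ near $s_0$ these discs lie in $\Omega_s$, and by Rouch\'e's theorem they contain exactly $N(s_0)$ zeros of $G_s-u$. There are no other zeros in $\Omega_s$ for $s$ near $s_0$, because the part of $Z$ outside the open discs is compact and has no point with $s=s_0$. Hence $N$ is locally constant on $[1,n]$, and
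\[
N(n)=N(1)=1 .
\]
As $u$ was arbitrary, $G_n$ is an analytic bijection of the open set $D_n$ onto $\mathbb C^-$. It is therefore conformal, and $D_n$ is connected and simply connected. We saw in Section 2 that $\Im G_n<0$ on $\mathbb C^+\cup(-2,2)$, so $D_n$ contains this set.

The last step is standard \cite{BBLS,AB}. Since $\mathbb C^+\subset D_n$, the function
\[
\phi(\zeta)=(G_n|_{D_n})^{-1}(1/\zeta)-\zeta,\qquad\zeta\in\mathbb C^+,
\]
is an analytic extension of $\phi_{\gamma_n}$. Write $\zeta=1/G_n(z)$ with $z\in D_n$, so that $\phi(\zeta)=z-\zeta$. If $\Im z\le0$, then clearly $\Im\phi(\zeta)<0$. If $\Im z>0$, the Cauchy--Schwarz inequality gives
\[
\Im\zeta=\frac{\Im z}{|G_n(z)|^2}\int\frac{d\gamma_n(t)}{|z-t|^2}\ge\Im z .
\]
In both cases $\Im\phi(\zeta)\le0$, and Theorem \ref{bv} applies.
\end{proof}

This completes the proof of the main theorem. For the consequences below, recall that affine images and weak limits of f.i.d.\ laws are f.i.d.\ (see \cite{BT}).

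\begin{corollary}[\cite{BBLS}]
The Gaussian distribution is freely infinitely divisible.
\end{corollary}

\begin{proof}
The dilation of $\gamma_n$ by $\sqrt{n/2}$ has density proportional to $(1-t^2/2n)_+^{n-1/2}$. By dominated convergence, these laws tend weakly to the standard Gaussian.
\end{proof}

Finally, the same deformation applies to a larger class of densities. We have not seen the following statement in the literature.

\begin{theorem}\label{general}
Let $a_1,\dots,a_k\in\mathbb R\setminus(-2,2)$ and $m_1,\dots,m_k\ge0$. The conclusions of Theorem \ref{main} hold, for a suitable domain, for the probability measure on $[-2,2]$ with density proportional to $\sqrt{4-t^2}\,\prod_j|t-a_j|^{m_j}$.
\end{theorem}

\begin{proof}
Repeat the argument with $n=2$ and
\begin{align*}
\rho_s(z)&=c_s\sqrt{4-z^2}\,\prod_j(1-z/a_j)^{(s-1)m_j},\\
\theta_s(z)&=\tfrac12\arg(4-z^2)+(s-1)\sum_jm_j\arg(1-z/a_j),
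\end{align*}
where $c_s$ again normalizes the mass. The case $s=1$ is still the semicircle law. Uniformly in $s\in[1,2]$, the function $\rho_s$ is bounded on bounded subsets of $S$, tends to $0$ at $\pm2$ and to infinity at infinity, and satisfies $\rho_s\le M\rho_1$ on $(-2,2)$.

So only the last step of Lemma \ref{compact} needs checking: points of $\mathbb C^-$ satisfying \eqref{box} must not accumulate at a real $x$ with $|x|>2$. As $z\to x>2$ from $\mathbb C^-$, we have $\frac12\arg(4-z^2)\to\pi/2$. Meanwhile $\arg(1-z/a_j)$ is positive if $a_j>0$ and tends to $0$ if $a_j<0$. Hence $\liminf\theta_s(z)\ge\pi/2$ uniformly in $s$, which is incompatible with \eqref{box}. The case $x<-2$ is symmetric.
\end{proof}

\begin{remark}\rm
Taking $a_1=-2$ and $a_2=2$ gives, up to an affine map, all beta laws with both parameters at least $3/2$ \cite{H14}. For $0<q<1$, the $q$-Gaussian law rescaled to $[-2,2]$ has density proportional to
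\[
\sqrt{4-t^2}\,\prod_{j\ge1}\Big(1-\frac{t^2}{(q^{j/2}+q^{-j/2})^2}\Big).
\]
The product converges uniformly on $[-2,2]$, and Theorem \ref{general} applies to its partial products. This recovers the theorem of \cite{ABBL}.
\end{remark}

\end{document}
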